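\documentclass[twoside,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\title{On Milnor's Sphere and the\\
Mapping Class Group of $S^3\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\GJ}{\Gamma^J}
\newcommand{\SL}{SL_2(\mathbb Z)}
\newcommand{\mcg}{\pi_0\mathit{Diff}(S^3\times S^3)}
\newcommand{\rmk}{\medskip\noindent\underline{Remark:}\ }

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krylov's presentation of the mapping class
group of $S^3\times S^3$, which exhibits this group as a central
extension of the Jacobi group by $\Theta_7\cong\Z_{28}$. One identity
between quaternionic maps shows that the central commutator in the
presentation is Milnor's original exotic sphere. Generators are found
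by unknotting a 3-sphere in $S^7$. Neither Kreck's exact sequences nor
the computation of the plumbing pairing is needed.
\end{abstract}

\section{Introduction}

Let $\cM=\mcg$ be the mapping class group of $S^3\times S^3$, formed
from the diffeomorphisms that preserve orientation. Krylov
(\cite{Krylov}, Theorem 3) presented $\cM$ by five generators
$Y,U,A,B,\Sigma$ and a short list of relations. Our purpose is to give
a simpler proof of his result, which is Theorem 3 below.

Earlier treatments begin with a general theory. Krylov starts from
the exact sequences of Kreck \cite{Kreck}. To show that the commutator
of $A$ and $B$ generates the group $\Theta_7$ of homotopy spheres, he
builds an h-cobordism and an 8-manifold made of five pieces, and then
applies the Eells--Kuiper formula for Milnor's plumbing pairing. The
group had been computed before by Fried \cite{Fried}, who also
identifies the commutator through this pairing (we follow the account
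of his work in \cite{Verj}, \S3.1). Crowley \cite{Crowley} and
Krannich \cite{Krannich} treat connected sums of products of spheres,
again starting from Kreck's sequences.

Our proof rests on a single construction: glue two copies of
$S^3\times D^4$ by a diffeomorphism $f$ of the boundary, and call the
result $X(f)$. The central point is the identity
$$AU^{-1}=\Sigma\cdot BU^{-1}B^{-1},\qquad \Sigma=ABA^{-1}B^{-1}.$$
Here $U^{-1}$ is the clutching map of the Hopf bundle, $AU^{-1}$ is
that of Milnor's exotic sphere, and $B$ extends over $S^3\times D^4$.
So applying $X$ shows at once that $\Sigma$ is Milnor's sphere. The
same construction shows that the five elements generate $\cM$ and
satisfy no further relations. For this we use the theorems of Cerf and
Haefliger, on which Kreck's work also depends, but we use them
directly.

Several ingredients are borrowed. The use of word maps goes back to
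Fried, and the particular generators and relations are Krylov's.
Lemma 2 is the classical commutator construction of Milnor and
Munkres, which Fried also applies to these maps. The method of \S2.4
is in the tradition of Levine \cite{Levine} and Sato \cite{Sato}. A
link between Milnor's sphere and plumbing is also known from the
Gromoll--Meyer construction (\cite{GM}; see \cite{Sper}, \S3). What we
add is the use of the identity above, and an argument that reaches the
whole presentation from classical results alone.

\section{The group $\mcg$}

The quoted results are collected in \S2.1. We check the relations in
\S2.2, identify $\Sigma$ in \S2.3, and find generators in \S2.4. The
presentation follows in \S2.5. Throughout, $S^3$ is the group of unit
quaternions, $D^4$ is the unit ball of quaternions, and
$$V=S^3\times D^4,\qquad P=\partial V=S^3\times S^3.$$
Maps are composed from right to left. Diffeomorphisms preserve
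orientation, and $\cong$ between manifolds means oriented
diffeomorphism. A diffeomorphism and its isotopy class are denoted by
the same letter.

\subsection{Results of Cerf, Haefliger and Milnor}

Besides isotopy extension, the disk theorem and the uniqueness of
tubular neighbourhoods (see \cite{Kos}), we use the following facts.

\medskip\noindent
{\bf (F1)} (Cerf \cite{Cerf}.) If a diffeomorphism of $P\times[0,1]$
restricts to $g_0$ on $P\times0$ and to $g_1$ on $P\times1$, then
$g_0$ and $g_1$ are isotopic.

\medskip\noindent
{\bf (F2)} (Haefliger \cite{Haef}.) Homotopic embeddings of $S^3$ in a
simply connected 7-manifold without boundary are isotopic.

\medskip\noindent
{\bf (F3)} (Smale \cite{Smale}, Cerf \cite{Cerf}, Kervaire--Milnor
\cite{KM}.) The oriented diffeomorphism classes of homotopy 7-spheres
form a group $\Theta_7\cong\Z_{28}$ under connected sum. A
diffeomorphism $\phi$ supported in the interior of $D^6\subset S^6$
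gives a homotopy sphere $T_\phi=D^7\cup_\phi D^7$, oriented by the
first disk. The map $\phi\mapsto T_\phi$ is an isomorphism from
$\pi_0\mathit{Diff}(D^6\ \mathrm{rel}\ \partial)$ onto $\Theta_7$.

\medskip\noindent
{\bf (F4)} (Milnor \cite{Milnor}, Eells--Kuiper \cite{EK}.) Every map
$S^3\to SO(4)$ is homotopic to one of the maps
$q\mapsto(x\mapsto q^hxq^j)$ with $h,j\in\Z$. The corresponding vector
bundle $\xi_{h,j}$ over $S^4$ has Pontrjagin number $\pm2(h-j)$. Let
$M_{h,j}$ be its sphere bundle. Then $M_{1,0}\cong S^7$ is the Hopf
bundle, and {\it Milnor's sphere $M_{2,-1}$ generates $\Theta_7$}.

The last statement is the basic example of the Eells--Kuiper
invariant, an injective homomorphism $\mu:\Theta_7\to\mathbb Q/\Z$.
It equals $(p_1^2[W]-4\,\mathrm{sign}\,W)/896$ on the boundary of a
spin manifold $W$, and the disk bundle of $\xi_{2,-1}$ gives
$\mu(M_{2,-1})=\pm(36-4)/896=\pm1/28$.

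\medskip\noindent
{\bf (F5)} (See \cite{MilnorK}, \S10.) The matrices
$y=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$u=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ give the
presentation $\SL=\langle y,u\mid yuy=uyu,\ (yuy)^4=1\rangle$. The
relations read the same backwards, so the transposed matrices give the
same presentation.

\medskip
Embed $D^6$ in $P$, preserving orientation, and extend diffeomorphisms
of $D^6$ by the identity. By (F3) this defines a homomorphism
$\iota:\Theta_7\to\cM$, and by the disk theorem it does not depend on
the embedding. Its image is central, because every diffeomorphism of
$P$ is isotopic to one which is the identity on the disk.

\subsection{Identities between word maps}

Define diffeomorphisms of $P$ by
\begin{align*}
Y(s,t)&=(s,st), & U(s,t)&=(t^{-1}s,t),\\
B(s,t)&=(s,sts^{-1}), & A(s,t)&=(tst^{-1},t),
\end{align*}
and put $\Sigma=ABA^{-1}B^{-1}$. The group $\cM$ preserves the
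intersection form on $H_3(P)=\Z^2$, so it acts through $\SL$. In the
basis $S^3\times1$, $1\times S^3$, the maps $Y$ and $U$ act on column
vectors by the transposes of $y$ and $u$. The maps $A$ and $B$ fix
both spheres, so they and $\Sigma$ act trivially.

\begin{lem}
The following are equalities of diffeomorphisms:
\begin{gather*}
AY=YAB,\qquad BY=YB,\qquad AU=UA,\qquad BU=UBA^{-1},\\
YUY=UYU,\qquad (YUY)^4=\Sigma^{-1}.
\end{gather*}
Moreover, $A$ and $B$ are conjugate.
\end{lem}

\begin{proof}
For a word $w$ in $s,t$ and a point $p\in P$, put
$C_w(p)=w(p)\,p\,w(p)^{-1}$, where both coordinates of $p$ are
conjugated. Thus $A=C_t$ and $B=C_s$. Any map $F:P\to P$ given by a
pair of words commutes with simultaneous conjugation. Hence
$$C_wF=FC_{w\circ F},\qquad C_vC_w=C_{wv}.$$
Since $t\circ Y=st$, $s\circ Y=s$, $t\circ U=t$ and
$s\circ U=t^{-1}s$, the first four equalities follow.

Both $YUY$ and $UYU$ send $(s,t)$ to $(t^{-1},t^{-1}st)$. This map is
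$RA^{-1}$, where $R(s,t)=(t^{-1},s)$. We have $R^4=1$, and the rule
above gives $R^{-1}AR=B$ and $R^{-1}BR=A^{-1}$. Therefore
\begin{align*}
(YUY)^4&=(R^{-3}A^{-1}R^3)(R^{-2}A^{-1}R^2)(R^{-1}A^{-1}R)A^{-1}\\
&=BAB^{-1}A^{-1}=\Sigma^{-1}.\qedhere
\end{align*}
\end{proof}

\begin{lem}
In $\cM$ we have $\Sigma=\iota(T)$ for some $T\in\Theta_7$. In
particular $\Sigma$ is central and $\Sigma^{28}=1$.
\end{lem}

\begin{proof}
Choose a smooth map $\rho:S^3\to S^3$, homotopic to the identity, with
$\rho(q)=1$ whenever $\mathrm{Re}\,q\ge0$. Then $A$ and $B$ are
isotopic to
$$A'(s,t)=(\rho(t)s\rho(t)^{-1},t),\qquad
B'(s,t)=(s,\rho(s)t\rho(s)^{-1}).$$
Both maps preserve $\mathrm{Re}\,s$ and $\mathrm{Re}\,t$. On the
invariant set $\{\mathrm{Re}\,t\ge0\}$ the map $A'$ is the identity,
and on the invariant set $\{\mathrm{Re}\,s\ge0\}$ the map $B'$ is the
identity. So their commutator is the identity on both sets. Its
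support is thus a compact subset of
$(S^3\setminus1)\times(S^3\setminus1)\cong\mathbb R^6$, and lies in
the interior of a disk.
\end{proof}

\subsection{The commutator and Milnor's sphere}

\begin{dfn}
For a diffeomorphism $f$ of $P$, let $X(f)=V_1\cup_fV_2$, where $V_1$
and $V_2$ are copies of $V$ and $x\in\partial V_1$ is glued to
$f(x)\in\partial V_2$. We orient $X(f)$ by $V_1$.
\end{dfn}

Up to diffeomorphism, $X(f)$ depends only on the class of $f$ in
$\cM$. If $f(s,t)=(t^hst^j,t)$, then $X(f)$ is the bundle $M_{h,j}$,
with $s$ as the fibre coordinate. In particular, with orientations
chosen accordingly,
\begin{equation}\label{bundles}
X(U^{-1})=M_{1,0}\cong S^7,\qquad X(AU^{-1})=M_{2,-1},\qquad
X(A^n)=M_{n,-n}.
\end{equation}

\begin{lem}
For $f\in\cM$ and $\theta\in\Theta_7$ we have
$$X(Bf)\cong X(f)\cong X(fB),\qquad
X(f\,\iota(\theta))\cong X(f)\,\#\,\theta.$$
\end{lem}

\begin{proof}
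The formula for $B$ defines a diffeomorphism of $V$, which gives the
first statement. For the second, write $\theta=T_\phi$. The manifolds
$X(f\phi)$ and $T_\phi$ are obtained from $X(f)$ and $S^7$ by the same
operation: cut along a 6-disk and reglue by $\phi$. This operation
takes place in the interior of a 7-ball around the disk. So $X(f\phi)$
is $X(f)$ with this ball replaced by $T_\phi$ minus the complementary
ball, which is $X(f)\,\#\,T_\phi$.
\end{proof}

\begin{thm}
The sphere $T$ of Lemma 2 is Milnor's sphere $M_{2,-1}$. The map
$\iota$ is injective, and $\Sigma$ generates its image and has order
$28$.
\end{thm}

\begin{proof}
Inverting $BU=UBA^{-1}$ gives $U^{-1}B^{-1}=AB^{-1}U^{-1}$. Hence
\begin{equation}\label{key}
\Sigma\cdot BU^{-1}B^{-1}=ABA^{-1}\cdot AB^{-1}U^{-1}=AU^{-1}.
\end{equation}
Since $\Sigma=\iota(T)$ is central, (\ref{bundles}) and Lemma 3 give
$$M_{2,-1}=X(AU^{-1})\cong X(BU^{-1}B^{-1})\,\#\,T
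\cong X(U^{-1})\,\#\,T\cong T.$$
By (F4), $T$ generates $\Theta_7$. Finally, $\iota$ is injective
because $X(U^{-1}\iota(\theta))\cong\theta$.
\end{proof}

\begin{lem}
If $A^iB^j\Sigma^k=1$ in $\cM$, then $i=j=0$ and $28\mid k$.
\end{lem}

\begin{proof}
The bundle $M_{n,-n}\to S^4$ has the section $s=1$, and the tangent
bundle of $M_{n,-n}$ is stably the pullback of $\xi_{n,-n}$. By (F4),
$p_1(X(A^n))\ne0$ for $n\ne0$. On the other hand,
$X(B^m)\cong X(1)=S^3\times S^4$ has $p_1=0$. So $A^n=B^m$ forces
$n=0$.

Raising $A^i=B^{-j}\Sigma^{-k}$ to the 28th power gives
$A^{28i}=B^{-28j}$, so $i=0$ and $B^{28j}=1$. As $A$ is conjugate to
$B$, also $A^{28j}=1$, so $j=0$. Theorem 1 now gives $28\mid k$.
\end{proof}

\subsection{Unknotting in the 7-sphere}

Call a diffeomorphism of $V$ {\it linear} if it has the form
$L(s,t)=(s,s^hts^j)$. Its restriction to $P$ is $Y^{h+j}B^{-j}$.

\begin{lem}
Let $N$ be a simply connected oriented 7-manifold without boundary,
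and let $e_0,e_1:V\to N$ be homotopic embeddings that preserve
orientation. Then $\Psi e_1=e_0L$ for some linear $L$ and some
compactly supported diffeomorphism $\Psi$ of $N$.
\end{lem}

\begin{proof}
By isotopy extension, we may change $e_1$ by any isotopy. By (F2) we
can make $e_1=e_0$ on $S^3\times0$. By the uniqueness of closed
tubular neighbourhoods we can then make $e_1(s,t)=e_0(s,\gamma(s)t)$
for a smooth map $\gamma:S^3\to O(4)$. Both embeddings preserve
orientation, so $\gamma$ takes values in $SO(4)$. A smooth homotopy of
$\gamma$ gives an isotopy of $e_1$, and (F4) finishes the proof.
\end{proof}

\begin{thm}
The group $\cM$ is generated by $Y,U,B$ and $\Sigma$.
\end{thm}

\begin{proof}
Let $f$ be a diffeomorphism of $P$. By (F5), after multiplying $f$ by
a word in $Y$ and $U$ we may assume that $f_*=U_*^{-1}$ on $H_3(P)$.
Then $X(f)$ is simply connected, and by the Mayer--Vietoris sequence
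it has the homology of $X(U^{-1})\cong S^7$. So it is a homotopy
sphere. By Lemma 3 and Theorem 1, after multiplying $f$ by a power of
$\Sigma$ we may also assume that there is a diffeomorphism
$$\Phi:X(f)\longrightarrow X(U^{-1})\cong S^7.$$

Any two maps $V\to S^7$ are homotopic. Applying Lemma 5 to
$\Phi|_{V_1}$ and the inclusion of $V_1$ in $X(U^{-1})$, we may
arrange that $\Phi$ maps $V_1$ onto $V_1$ by a linear map $L$. Then
$\Phi$ maps $V_2$ onto $V_2$ by some diffeomorphism $F$ of $V$, and
the restriction $g=F|_P$ satisfies
\begin{equation}\label{match}
gf=U^{-1}L|_P.
\end{equation}
It remains to show that $g$ is isotopic to the restriction of a linear
map, for then (\ref{match}) expresses $f$ as a word in $Y,U,B$.

By (\ref{match}), $g_*$ is conjugate to $(L|_P)_*$, which is a power
of $Y_*$. So $g_*$ is unipotent, and $F$ acts as $+1$ on the quotient
$H_3(V)\cong\Z$ of $H_3(P)$. Put $e(s,t)=(s,t/2)$. Then $e$ and $Fe$
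are homotopic embeddings of $V$ in its interior. Lemma 5, with $N$ the
interior of $V$, gives a diffeomorphism $\Psi$ of $V$, equal to the
identity near $P$, such that $\Psi Fe=eL'$ with $L'$ linear. Thus
$\Psi F$ preserves the shell
$$\{(s,t)\in V:\ 1/2\le|t|\le1\}\cong P\times[1/2,1].$$
It restricts to $L'|_P$ on the inner end and to $g$ on the outer end.
By (F1) these two maps are isotopic.
\end{proof}

\subsection{The presentation}

We can now prove Krylov's theorem.

\begin{thm}
The mapping class group of $S^3\times S^3$ has generators
$Y,U,A,B,\Sigma$ and defining relations
\begin{gather*}
YUY=UYU,\qquad (YUY)^4=\Sigma^{-1},\qquad AB=BA\Sigma,\\
AY=YAB,\qquad BY=YB,\qquad AU=UA,\qquad BU=UBA^{-1},\\
\Sigma\ \text{commutes with}\ Y,U,A,B,\qquad \Sigma^{28}=1.
\end{gather*}
The element $\Sigma$ generates the subgroup
$\iota(\Theta_7)\cong\Z_{28}$, and the quotient by this subgroup is the
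Jacobi group $\GJ=\SL\ltimes\Z^2$.
\end{thm}

\begin{proof}
Let $G$ be the abstract group with this presentation. The relations
hold in $\cM$ by Lemmas 1 and 2 and the definition of $\Sigma$. So
there is a homomorphism $\varphi:G\to\cM$, and it is onto by Theorem 2.

Let $K\subset G$ be the subgroup generated by $A,B,\Sigma$. Since
$\Sigma$ is central and $AB=BA\Sigma$, every element of $K$ has the
form $A^iB^j\Sigma^k$. By Lemma 4 and the relation $\Sigma^{28}=1$,
the map $\varphi$ is injective on $K$. The subgroup $K$ is normal,
because
$$Y^{-1}KY=\langle AB,B,\Sigma\rangle=K,\qquad
U^{-1}KU=\langle A,BA^{-1},\Sigma\rangle=K.$$
The quotient is $G/K=\langle Y,U\mid YUY=UYU,\ (YUY)^4=1\rangle$, and
by (F5) the action on $H_3(P)$ maps it isomorphically onto $\SL$.
Hence $\ker\varphi\subset K$, and $\varphi$ is an isomorphism.

The statement about $\iota(\Theta_7)$ is Theorem 1. Putting $\Sigma=1$
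leaves the standard presentation of the semidirect product
$\SL\ltimes\Z^2$, in which $Y$ and $U$ act on the row vectors
$A=(1,0)$ and $B=(0,1)$ by the matrices $y$ and $u$.
\end{proof}

\rmk In \cite{Krylov} the relation $\Sigma^{28}=1$ is listed just
before the theorem, and appears in the statement as the condition that
$\Sigma$ is the generator of $\Z_{28}$. That generator is taken, up to
orientation, to be the boundary of a parallelizable manifold of
signature 8. Such a sphere has $\mu=-32/896=-1/28$, so it agrees up to
orientation with our $T=M_{2,-1}$.

\rmk The proof also shows that the classes acting trivially on homology
form the group
$$K=\langle A,B,\Sigma\mid \Sigma\ \text{central},\ AB=BA\Sigma,\
\Sigma^{28}=1\rangle.$$
This is the integral Heisenberg group with its centre reduced modulo
28, as found in \cite{Fried} and \cite{Krylov}.

\end{document}
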